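# Stirring on a Fixed Budget: Optimal Mixing Rates for Chirikov and Harper Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive scalar on the torus is stirred by $T$ Chirikov standard maps whose amplitudes are chosen subject to $\sum a_t^2\le E$. Computations of Mitchell and Meiss for $T=12$ indicated that a single vertical shear is nearly optimal. We determine the optimum for large $T$. For every $E>0$ and every nonconstant Lipschitz initial state, the least attainable $H^{-1}$ mix-norm is $\exp(-T^{2/3+o(1)})$, whereas a bounded number of vertical shears gives at best a power law. When the horizontal average of the initial state is not constant, the energy needed to reach a fixed small mix-norm has exact order $T^{-1/2}$. The protocols combine random kicks, accelerator modes and echoes. For Harper maps the corresponding exponent is $1/2$.

## 1. Introduction

A mixer contains finitely many elements, and driving them costs energy. Its designer must spend that energy so that advection leaves the scalar in filaments thin enough for diffusion to erase. Mitchell and Meiss [MM17] modeled this problem by a sequence of $T$ area-preserving maps, and measured the outcome by the $H^{-1}$ mix-norm. For Chirikov maps with $T=12$ and vertical shear energy $E=0.03$, their numerical search found that one early vertical shear is nearly optimal. They traced its success to the damping of Fourier modes with zero horizontal wavenumber, which horizontal shear cannot change.

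How good is the best protocol when $T$ is large? The general lower bounds [CD08, Sei13, IKX14] permit decay like $e^{-CT}$, since the horizontal shear is always on. Exponential decay is known for randomized sine shears [BCG23, Coo23, Zha26]. Liu and Shi [LS26] recently proved it for standard maps with strong kicks and random phases, and Blumenthal [Blu21] treated growing amplitudes. All these protocols use energy at least proportional to $T$. We know of no earlier determination of the optimal rate for Chirikov maps at fixed energy.

We show that the optimal mix-norm is $\exp(-(ET^2)^{1/3})$, up to constants and a power of $\log T$ in the exponent (Theorem 1). We also show that mixing of the horizontal average sets in when $E^2T$ is of order one (Theorem 2).

The first scaling has a simple origin. Kicks of size $1/n$, applied every $n$ steps, act like standard maps of unit amplitude on a stack of $n$ thin cells. The budget allows $n\approx(T/E)^{1/3}$, and so about $(ET^2)^{1/3}$ kicks. This is the two-thirds law familiar from Lyapunov exponents of randomly perturbed shears [BG02]. However, random kicks move a particle only a distance of order $\sqrt E$ across the cells. The main difficulty is to remove the resulting slow modes, whose number grows with $T$, to exponential accuracy and at almost no cost.

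Several of our tools are borrowed. Deducing mixing from the motion of pairs of points follows [DKK04, BCG23]. Essential spectral gaps on $L^2$ for many-point motions were obtained by DeWitt and Dolgopyat [DD25]; we prove the version we need by excluding invariant projective measures, in the manner of Furstenberg [Fur63]. Accelerator modes are described in [Chi79], and echoes in [GOM67]. We also exploit trapping near a neutral fixed point, which Blumenthal and Zhang [BZ26] study as an obstruction to mixing.

In §2 and §3 we describe the maps and the mix-norm. In §4 we prove spectral gaps for random kicks. The Chirikov map is treated in §5 and the Harper map in §6.

## 2. Compositions of Shears

On $\mathbb T^2=(\mathbb R/\mathbb Z)^2$, with $z=(x,y)$, let
$$S(z)=(x+y,y),\qquad V_a(z)=(x,y-a\sin2\pi x),\qquad H_b(z)=(x+b\sin2\pi y,y).$$
The Chirikov map is $f_a=SV_a$ and the Harper map is $H_bV_a$. Until §6, a *protocol* is a list $(a_1,\dots,a_T)$, identified with $F=f_{a_T}\cdots f_{a_1}$. Its *energy* is $\sum a_t^2$, which is $E_C-T$ in [MM17]. A *kick* is a shear $V_a$ with $a\ne0$.

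Densities evolve by the unitary Perron-Frobenius operator $\mathcal P_F\rho=\rho\circ F^{-1}$. Write $e_{j,k}=e^{2\pi i(jx+ky)}$ and $e_k=e_{0,k}$, and let $\Pi$ denote the average over $x$. Then
$$\mathcal P_Se_{j,k}=e_{j,k-j},\qquad \mathcal P_{V_a}e_{j,k}=\sum_lJ_l(2\pi ka)\,e_{j+l,k}.\tag{1}$$
We will use four properties of these maps.

*Symmetry.* They commute with $z\mapsto-z$. Thus even and odd parts evolve separately, and the Fourier matrix elements of $\mathcal P_F$ are real.

*Sheared coordinates.* The map $V_K^{(t)}=S^{-t}V_KS^t$ is a shear in the direction $(-t,1)$. Its derivative is the identity on its *critical set*, $\cos2\pi(x+ty)=0$. We have
$$f_{K'}f_K=S^2V^{(1)}_{K'}V^{(0)}_K,\tag{2}$$
and in the coordinates $(x,x+y)$ the last two factors become $H_{K'}$ and $V_K$.

*Dilation.* The *$n$-dilation* of a protocol replaces each amplitude $a$ by the $n$ amplitudes $(a/n,0,\dots,0)$. This multiplies the length by $n$ and divides the energy by $n^2$. In the variables $(x,ny)$ the dilation is the original map. It therefore preserves each *sector* $\theta$, the span of the $e_{j,k}$ with $k/n\equiv\theta\pmod 1$. On this sector it acts as the original protocol does on the following space of functions on the cylinder:
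$$L^2_\theta=\{e^{2\pi i\theta y}\psi:\ \psi\in L^2(\mathbb T^2)\},\qquad|\theta|\le\tfrac12.$$
We call $\psi$ the *periodic part*.

*Echo.* If $g=\sum_jg_j(y)e^{2\pi ijx}$ is a nonzero element of $L^2$, then
$$\lim_{\tau\to\infty}\|\Pi\mathcal P_{V_{1/(2\pi\tau)}}\mathcal P_S^\tau g\|^2=\sum_jJ_j(j)^2\|g_j\|^2>0.\tag{3}$$
For trigonometric polynomials this follows from (1). The operators are contractions, so it extends to $L^2$, uniformly on compact sets. The sum is positive because the first positive zero of $J_{|j|}$ exceeds $|j|$.

## 3. Mixing Measures

Let $\|\rho\|_s^2=\sum_{p\ne0}|p|^{2s}|\hat\rho_p|^2$, and let $\|\cdot\|$ be the $L^2$ norm. The mix-norm is $\|\rho\|_{-1}$. Throughout, $\rho^0$ is real, Lipschitz and nonconstant, which includes the Gaussian profile of [MM17]. We subtract its mean and put $\rho^T=\mathcal P_F\rho^0$. Positive constants $c,C$ are absolute unless we say otherwise.

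**Lemma 1.** *Let $Z\subset\mathbb Z^2\setminus\{0\}$. Suppose a random area-preserving map $F$ satisfies $\mathbb E|\langle\mathcal P_Fe_p,e_{p'}\rangle|^2\le\varepsilon$ for all $p\in Z$ and $p'\ne0$. Then, with probability at least $2/3$, $\|\mathcal P_Fg\|_{-1}\le C\varepsilon^{1/4}\|g\|_1$ for every $g$ with spectrum in $Z$.*

*Proof.* Sum with weights $|p|^{-4}|p'|^{-4}$ and apply Markov's inequality. This bounds the norm from $H^2$ to $H^{-2}$ by $C\varepsilon^{1/2}$. Now interpolate with the $L^2$ bound. ∎

The expectation in the lemma equals
$$\big\langle e_p\otimes\bar e_p,\ \mathbb E\,(e_{p'}\otimes\bar e_{p'})\circ F\big\rangle,\tag{4}$$
where $F$ acts on both points at once.

## 4. Averaging the Perron-Frobenius Operator

We first ask when an almost invariant function can escape to high frequencies.

**Lemma 2.** *Let $K\ne0$. For $t$ in a finite set of integers, let $U_t\psi=\chi_t\cdot\psi\circ V_K^{(t)}$ on $L^2((\mathbb T^2)^q)$, where $\chi_t$ is smooth and $|\chi_t|=1$. Suppose a sequence of unit vectors $\psi$ tends weakly to zero, and $\|U_t\psi-\psi\|\to0$ for each $t$. Then these shears have a common invariant probability measure on $\mathbb T^2$, each point of whose support is critical for all but at most one of them. If $q=1$, it can be taken to be a weak limit point of $|\psi|^2dz$.*

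*Proof.* A subsequence has a microlocal defect measure [Gér91]. This is a probability measure $\nu$ on the cosphere bundle such that $\langle B\psi,\psi\rangle\to\int b\,d\nu$ for every classical pseudodifferential operator $B$ of order zero with principal symbol $b$. Conjugation by $U_t$ transports $b$ by the cotangent lift of the shear, so $\nu$ is invariant under these lifts.

Restrict $\nu$ to a set of positive measure of the form $\{\xi_j\ne0\}$, where $\xi_j$ is the covector at the $j$th point. Project to $(z_j,\ker\xi_j)$ and normalize. This gives an invariant measure on the tangent lines of $\mathbb T^2$.

Over a noncritical point, iteration of a shear drives every line to the shear direction. By Poincaré recurrence, almost every line over such a point already has that direction. The directions are distinct, so almost every point is noncritical for at most one shear. This condition is closed, so it holds on the support. ∎

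A *random pair* is the map $W=f_{K'}f_K$, where $K,K'$ are independent and uniform on $\{0,\sqrt2\}$. For $\Theta=(\theta_1,\dots,\theta_q)$, define
$$\mathcal G\Psi=\mathbb E\,\Psi\circ W\quad\text{on }L^2_{\theta_1}\otimes\cdots\otimes L^2_{\theta_q}.$$

**Lemma 3.** *Fix $q$. If $\|\mathcal G\Psi\|\to1$ along a sequence of unit vectors with varying $\Theta$, then $\Theta\to0$, and a subsequence of the periodic parts converges in norm to a constant.*

*Proof.* By (2), $\mathcal G\Psi$ is the mean of four unit vectors. They include $\Psi'=\Psi\circ S^2$ and $\Psi'\circ V^{(t)}_{\sqrt2}$ for $t=0,1$. Hence
$$\|\Psi'\circ V^{(t)}_{\sqrt2}-\Psi'\|^2\le C(1-\|\mathcal G\Psi\|^2).\tag{5}$$
Pass to a subsequence on which $\Theta$ converges and the periodic parts $\psi'$ have a weak limit $\psi_\infty$. On periodic parts the shears act by operators $U_t$ as in Lemma 2, depending continuously in norm on $\Theta$. Under the limiting operators, $\psi_\infty$ is invariant and $\psi'-\psi_\infty$ is almost invariant.

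Suppose this difference does not tend to zero in norm. In sheared coordinates, Lemma 2 gives a nonempty closed set that is invariant under $V_{\sqrt2}$ and $H_{\sqrt2}$ and lies in the four circles $x=\pm\frac14$, $y=\pm\frac14$. One shear rotates each circle irrationally, so the set contains a whole circle. The other shear moves part of that circle off all four, a contradiction.

The limit of $\Psi'$ is therefore an invariant unit vector. Composition with $V^{(0)}_{\sqrt2}$ multiplies its component with vertical wavenumbers $k\in\Theta+\mathbb Z^q$ by $\exp(-2\pi i\sqrt2\sum k_j\sin2\pi x_j)$. This differs from one almost everywhere unless $k=0$. So the limiting $\Theta$ is zero, and the limit depends only on the $x_j$. Likewise it depends only on the $x_j+y_j$, so it is constant. ∎

**Lemma 4.** *The norm of $\mathcal G$ is at most*

*(a) $e^{-c}$ on mean-zero functions, when $\Theta=(0,0)$;*

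*(b) $e^{-c}$ on functions antisymmetric in the first two points, when $\Theta=(\theta,\theta,-\theta,-\theta)$;*

*(c) $e^{-c\theta^2}$ when $\Theta=(\theta,-\theta)$.*

*Proof.* Parts (a) and (b) follow from Lemma 3, since a nonzero constant is neither of mean zero nor antisymmetric.

If (c) fails, there is a sequence with $\theta\ne0$ for which (5) gives $\|U_0\psi'-\psi'\|=o(|\theta|)$. By Lemma 3 we may assume that $\theta\to0$ and that $\psi'$ tends to a constant of modulus one. Since $V^{(0)}$ preserves $x$,
$$\int(U_0\psi'-\psi')\sin2\pi x_1=\int\big(e^{-2\pi i\sqrt2\,\theta(\sin2\pi x_1-\sin2\pi x_2)}-1\big)\psi'\sin2\pi x_1.$$
The right side has modulus $(\pi\sqrt2+o(1))|\theta|$, a contradiction. ∎

## 5. Chirikov Map

Let $\mathcal M(E,T)$ be the least value of $\|\rho^T\|_{-1}$ over protocols of length $T$ and energy at most $E$.

**Theorem 1.** *For every $E>0$ and all $T\ge T_0(E,\rho^0)$,*
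$$\exp\big(-C(ET^2)^{1/3}\big)\ \le\ \mathcal M(E,T)\ \le\ \exp\Big(-c\,\frac{(ET^2)^{1/3}}{(\log T)^{18}}\Big).$$
*Here $c$ is absolute and $C$ depends only on $\rho^0$.*

**Theorem 2.** *Let $T^{-2}\le E\le T$, and consider protocols of length $T$ and energy at most $E$.*

*(a) Every such protocol satisfies $|\hat\rho^T_{0,k}-\hat\rho^0_{0,k}|\le C|k|(E^2T)^{1/3}\|\rho^0\|_\infty$.*

*(b) One such protocol satisfies $\|\rho^T\|_{-1}\le Ce^{-c(E^2T)^{1/3}}\|\rho^0\|_1$ for all $\rho^0$.*

*Consequently, for any fixed target between $0$ and $\|\Pi\rho^0\|_{-1}$, the least energy that brings the mix-norm down to the target has exact order $T^{-1/2}$ as $T\to\infty$.*

The lower bounds are proved in §5.1 and Theorem 2(b) in §5.2. The remaining subsections construct the protocol for Theorem 1. It reduces the horizontal average to a single sinusoid, uses echoes of that sinusoid to cancel all slow modes, and ends with random stirring.

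### 5.1 Limits on Sparse and General Stirring

A protocol with $d$ kicks and its inverse have Lipschitz constants $O_{d,E}(T^{d+1})$. Since $\|\rho^0\|^2\le\|\rho^T\|_1\|\rho^T\|_{-1}$, its mix-norm is at least a constant times $T^{-d-1}$. By Theorem 1, such protocols are far from optimal for large $T$.

For a general protocol, consider a block of $\ell$ steps with amplitudes $a_0,\dots,a_{\ell-1}$, and an orbit $z_t=(x_t,y_t)$ lifted to $\mathbb R^2$. Put
$$\sigma_t=\sum_{s<t}a_se^{2\pi isy_0},\qquad\sigma=\max_{t\le\ell}|\sigma_t|,\qquad|(x,y)|_\ell=|x|+\ell|y|.$$
The block is *good* for this orbit if $\ell\sigma\le10^{-3}$, and *bad* otherwise.

**Lemma 5.** *On a good block, $|y_\ell-y_0|\le2\sigma$ and*
$$y_\ell-y_0=-\sum_{t<\ell}a_t\sin2\pi(x_0+ty_0)+O(\ell\sigma^2).\tag{6}$$
*Moreover, every other orbit $z'_t$ satisfies $|z'_\ell-z_\ell|_\ell\ge\frac13|z_0'-z_0|_\ell$.*

*Proof.* Let $B_t=\sum_{s<t}a_se^{2\pi ix_s}$, so that $y_t-y_0=-\operatorname{Im}B_t$. With $w_s=e^{2\pi i(x_s-sy_0)}$, summation by parts gives
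$$B_t=\sigma_tw_0+\sum_{0<s<t}(\sigma_t-\sigma_s)(w_s-w_{s-1}).$$
Since $|w_s-w_{s-1}|\le2\pi|B_s|$, induction gives $|B_t|\le2\sigma$, and (6) follows.

Write $z'_t-z_t=(\xi_t,\omega_t)$. Then
$$\omega_t-\omega_0=-\operatorname{Im}\sum_{s<t}(B_{s+1}-B_s)(e^{2\pi i\xi_s}-1).$$
The same summation by parts shows that $Z=\ell\max_t|\omega_t-\omega_0|$ obeys
$$Z\le4\pi\ell\sigma|\xi_0|+8\pi\ell\sigma(\ell|\omega_0|+Z).$$
Hence $Z\le\frac1{30}|z_0'-z_0|_\ell$. In the norm $|\cdot|_\ell$, the vector $z'_\ell-z_\ell$ is within $2Z$ of $S^\ell(z_0'-z_0)$, whose length is at least $\frac12|z_0'-z_0|_\ell$. ∎

*Proof of the lower bounds.* Let $n$ be the power of two with $n\le(T/E)^{1/3}<2n$. Append fewer than $n$ zeros to make the length a multiple of $n$; this changes $|\cdot|_n$ distances by at most a factor of two. For each initial point $z$, divide the protocol into blocks of length $n$. Bisect bad blocks until only good blocks and bad single steps remain.

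The Carleson–Hunt inequality [Hun68] states that $\int\sigma^2dy_0\le C\sum a_s^2$. The starting point of each dyadic block is uniformly distributed when $z$ is. By Chebyshev's inequality, the number $b_\ell(z)$ of bad dyadic blocks of length $\ell$ therefore satisfies
$$\int b_\ell\,dz\le C\ell^2E.$$

A good block moves $y$ by less than $1/\ell$. A bad single step has $|a_t|>10^{-3}$, so it moves $y$ by at most $Ca_t^2$ and distorts distances by at most $e^{Ca_t^2}$. Summing over dyadic $\ell\le n$ gives
$$\int|y_T-y_0|\,dz\le C\Big(\frac T{n^2}+E+\sum_\ell\ell E\Big)\le C(E^2T)^{1/3}.$$
This proves Theorem 2(a).

Each good block contracts distances by at most a factor of three, and each bisection changes the norm by at most a factor of two. Thus for all $z'$,
$$\operatorname{dist}(z,z')\le Cne^{N(z)}\operatorname{dist}(Fz,Fz'),\qquad N=C\Big(\frac Tn+E+\sum_\ell b_\ell\Big),$$
and $\int N\le C(ET^2)^{1/3}$.

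We conclude as in [CD08, IKX14]. Let $G=\{N\le\lambda\}$, where $\lambda=4\|\rho^0\|_\infty^2\|\rho^0\|^{-2}\int N$. On $F(G)$, the function $\rho^T$ has Lipschitz constant at most $Cne^\lambda\operatorname{Lip}\rho^0$. Extend it to a function $\phi$ with the same Lipschitz and supremum bounds. Then
$$\|\rho^T\|_{-1}\|\phi\|_1\ge\langle\rho^T,\phi\rangle\ge\|\rho^0\|^2-2\|\rho^0\|_\infty^2|G^c|\ge\tfrac12\|\rho^0\|^2.$$
This gives the lower bound in Theorem 1. ∎

### 5.2 Accelerator Modes

For $0<\epsilon<\frac1{100}$, let $A$ be the seven-step protocol
$$\Big(0,0,0,0,-\epsilon,-\frac{1-2\epsilon}{\cos2\pi\epsilon},-\epsilon\Big).$$
Its last three steps carry $z_*=(\frac14,0)$ through $(\frac14+\epsilon,\epsilon)$ and $(\frac54,1-\epsilon)$ to $(\frac94,1)$. Thus $z_*$ is fixed on the torus but climbs one unit on the cylinder. It is elliptic, since
$$\operatorname{tr}DA(z_*)=2-14\pi(1-2\epsilon)\tan2\pi\epsilon.$$
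Fix $\epsilon$ so that the rotation number is Diophantine.

Such a fixed point of an analytic area-preserving map is surrounded by arbitrarily small invariant curves that, after rescaling, are $C^1$ close to a fixed ellipse. This is Moser's theorem [SM71, §§32–34] if some Birkhoff coefficient is nonzero; otherwise the map is analytically linearizable [Rüs02]. So, for a sequence $r\to0$, there are invariant open discs $D_r\ni z_*$ with area at least $cr^2$ and perimeter at most $Cr$. Fix one of them, $D$. By symmetry,
$$y\circ A^M-y=\pm M+O(1)\quad\text{on }\pm D.\tag{7}$$

*Proof of Theorem 2(b).* A *round* is the protocol $WS^{7(n-M)}A^M$, where $M$ is uniform on $\{1,\dots,n\}$ and independent of the random pair $W$. Its averaged two-point operator is $\mathcal B\mathcal G$, where $\mathcal B\Psi=\mathbb E\,\Psi\circ S^{7(n-M)}A^M$. We claim that $\|\mathcal B\mathcal G\|\le e^{-c}$ for $\Theta=(\theta,-\theta)$, uniformly in $n$ and in nonzero $\theta\in\frac1n\mathbb Z$.

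If not, Lemma 3 gives a sequence with $\theta\to0$ and $\|\mathcal B\Psi\|\to1$, where $\Psi=e^{2\pi i\theta(y_1-y_2)}$. On $D\times(-D)$, however, (7) gives
$$\mathcal B\Psi=\Psi\cdot\frac1n\sum_{M=1}^ne^{4\pi i\theta M}+O(\theta)=O(\theta).$$
Since $|\mathcal B\Psi|\le1$ everywhere, this is a contradiction. Lemma 4(a) covers the sector $\theta=0$.

The $n$-dilation of a round has at most $9n^2$ steps and energy at most $C/n$. With $n=\lceil(T/E)^{1/3}\rceil$, we can afford $\lfloor c(E^2T)^{1/3}\rfloor$ independent rounds. Fill the remaining steps with zeros, which only permute the modes, and apply (4) and Lemma 1. ∎

### 5.3 Removing a Single Mode

By (1), a kick with $J_0(2\pi ka)=0$ removes the mode $e_k$, at a cost of order $k^{-2}$. Given enough time, the same can be done almost for free.

**Lemma 6.** *Fix $k\ge1$. For all large $n$ there is an $n$-dilated protocol $B$, of energy $O(1/n)$, with $\langle\mathcal P_Be_k,e_k\rangle=0$ and $\Pi\mathcal P_Be_k\ne0$.*

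*Proof.* By the ergodic theorem, the velocity $v=\lim(y\circ A^M-y)/M$ exists almost everywhere. Let $P$ be the orthogonal projection onto $A$-invariant functions, and put $P_j=1_{\{v=j\}}P$ for $j=0,1$.

Let $h$ be uniform on $\{\mathrm{id},V_1^{(0)},\dots,V_1^{(3)}\}$. Each $Ah$ is a protocol, obtained by changing at most one of the four zeros of $A$ to one. Each $h$ fixes $z_*$ on the torus, with derivative the identity. Put $\mathcal K\psi=\mathbb E\,\psi\circ Ah$. We first show that, for some $R$,
$$\langle(\mathcal KP_1)^R1,1\rangle>\langle(\mathcal KP_0)^R1,1\rangle.\tag{8}$$

Suppose that $\|\mathcal KP_0\|=1$. Then there is a sequence of $A$-invariant unit vectors that vanish on $\pm D$ and are almost invariant under all four shears. Any weak limit is constant, by the last paragraph of the proof of Lemma 3, and hence zero. So Lemma 2 applies, and its measure is also $A$-invariant and vanishes on $\pm D$.

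Each point of the support is critical for two consecutive shears. This leaves only the points $(\pm\frac14,0)$ and $(\pm\frac14,\frac12)$, and the first two lie in $\pm D$. But $A$ maps the other two to heights $\pm(-\frac12+3\epsilon+\epsilon\cos8\pi\epsilon)\notin\frac12\mathbb Z$. This contradiction shows that $\|\mathcal KP_0\|<1$, so the right side of (8) is at most $e^{-cR}$.

For the left side, $h$ moves points within $O(r)$ of $z_*$ by $O(r^2)$. Hence $\|\mathcal KP_11_{D_r}-1_{D_r}\|_{L^1}\le Cr^3$. Since $\mathcal KP_1$ is a positive contraction on $L^1$, the left side is at least $cr^2-CRr^3$. Taking $R$ near a small multiple of $1/r$, and $r$ small, proves (8).

Next, for a protocol $G$ let
$$U_G\psi=e^{2\pi i\theta(y\circ G-y)}\psi\circ G,\qquad\kappa_G=\langle U_G1,1\rangle.$$
The number $\kappa_G$ is real by symmetry. For $u>0$, define
$$\mathcal K_\theta=\mathbb E\,U_{Ah},\qquad Q_j=\frac1{\lfloor u/\theta\rfloor}\sum_{1\le M\le u/\theta}e^{-2\pi i\theta jM}U_A^M.$$
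As $\theta\downarrow0$, $\mathcal K_\theta\to\mathcal K$ in norm. For bounded $\psi$, the ergodic theorem and summation by parts give, almost everywhere,
$$Q_j\psi\to\Big(\frac1u\int_0^ue^{2\pi is(v-j)}ds\Big)P\psi.$$
The convergence therefore holds strongly on $L^2$. As $u\to\infty$, the limit tends strongly to $P_j$. By (8), for some fixed $u$ and all small $\theta>0$,
$$|\langle(\mathcal K_\theta Q_1)^R1,1\rangle|>\langle(\mathcal K_\theta Q_0)^R1,1\rangle.$$

The right side is an average of numbers $\kappa_G$, over protocols with bounded amplitudes and length $O(1/\theta)$. The left side is the modulus of the same average with factors of modulus one inserted. Hence some $\kappa_G$ is negative.

Take $\theta=k/n$, and let $B_s$ be the $n$-dilation of this $G$ with all amplitudes multiplied by $s\in[0,1]$. Its energy is $O(1/n)$. The real number $\langle\mathcal P_{B_s}e_k,e_k\rangle$ is one at $s=0$ and negative at $s=1$.

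Finally, follow $B_s$ by $S^nV_{1/(2\pi\tau)}S^\tau$, where $\tau$ is a large multiple of $n$. This changes the coefficient by $O(k/\tau)$, so it still vanishes for some $s$. By (3), the horizontal average is nonzero for every $s$. ∎

### 5.4 Preparing the Initial Condition

For the rest of §5, $E$ is fixed and $T$ is large. Constants $C$ may depend on $E$ and $\rho^0$, but not on $T$.

**Lemma 7.** *If $g\in L^2$ is nonzero with mean zero, and $k\ne0$, then $\langle\mathcal P_Fg,e_k\rangle\ne0$ for some protocol $F$.*

*Proof.* The closed span $\mathcal V$ of the functions $e_k\circ F$ is invariant under composition with $S$ and every $V_a$. It is thus invariant under $\Pi$, the weak limit of composition with $S^t$. Its smooth elements are mapped into $\mathcal V$ by $X=\sin(2\pi x)\partial_y$.

For $t\ge1$, the function $\Pi X((Xe_k)\circ S^t)$ is a nonzero multiple of $(k+t)e_{k+t}+(k-t)e_{k-t}$. Since $\Pi X^2e_l=-2\pi^2l^2e_l$, both terms lie in $\mathcal V$. So $\mathcal V$ contains $e_l\circ F$ for all $l\ne0$ and all $F$. If $g\perp\mathcal V$, then $\Pi\mathcal P_Fg=0$ for all $F$, contradicting (3). ∎

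Call $w\in\mathbb C$ *admissible* if $\operatorname{Re}w\ne0$ exactly when the even part of $\rho^0$ is nonzero, and $\operatorname{Im}w\ne0$ exactly when its odd part is nonzero.

The coefficients in Lemma 7 are analytic in the amplitudes and are unchanged by appending zeros. Apply the lemma to each nonzero part of $\rho^0$. For any $k_0$, we obtain a protocol of arbitrarily small energy after which the coefficients of $e_1,\dots,e_{k_0}$ are all admissible.

We also need to remove high modes. Let $\zeta\approx2.405$ be the first zero of $J_0$, and let $d=\lceil\log_2T\rceil$. The *filter above $k_1$* is
$$\Phi=S^{\tau_d}V_{a_d}\cdots S^{\tau_1}V_{a_1}S^{\tau_0},\qquad a_j=\frac\zeta{2\pi(k_1+j)},$$
where the waiting times $\tau_j$ are independent and uniform on $\{1,\dots,\lfloor T^{9/10}\rfloor\}$. Its energy is less than $1/k_1$.

Put $\mu_k=\prod_jJ_0(2\pi ka_j)$. For $|k|\le k_1$, these numbers are positive and bounded below uniformly in $T$. They vanish for $k_1<|k|\le k_1+d$. For larger $|k|$ we have $|\mu_k|\le2^{-d}$, since $|J_0|<\frac12$ on $[\zeta,\infty)$. Define
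$$\mu g=\sum_{|k|\le k_1}\mu_k\hat g_{0,k}e_k,\qquad\|\phi\|_*=\sum_k\Big(\sum_j|\hat\phi_{j,k}|^2\Big)^{1/2}.$$
We claim that
$$\mathbb E|\langle\mathcal P_\Phi g-\mu g,\phi\rangle|\le CT^{-2/5}\|g\|\,\|\phi\|_*.\tag{9}$$

It suffices to treat $\phi$ with a single vertical wavenumber. The functions $(\phi-\Pi\phi)\circ S^\tau$ are then mutually orthogonal. By Bessel's inequality, replacing the last wait by $\Pi$ causes an expected error of at most $CT^{-9/20}\|g\|\|\phi\|$. Kicks and $\Pi$ preserve this class of test functions, so we can replace all the waits, working backwards. The resulting operator applies $\Pi$ and multiplies $e_k$ by $\mu_k$, which proves (9).

**Lemma 8.** *Fix $k_0\ge1$. There is an integer $k_*>k_0$ such that, for each large $T$, some random protocol $G$ with $o(T)$ steps, $O(\log T)$ kicks and energy at most $4/k_0$ satisfies*
$$\mathbb E|\langle\mathcal P_G\rho^0-we_{k_*}-\bar we_{-k_*},\phi\rangle|\le CT^{-2/5}\|\phi\|_*.$$
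*Here $w$ is a fixed admissible number times a positive factor that is bounded above and below uniformly in $T$. The constants may depend on $k_0$.*

*Proof.* Make the first $k_0$ coefficients admissible, using energy at most $1/k_0$, and then filter above $k_0$. To choose the later steps, replace each filter by its operator $\mu$. The state is now a trigonometric polynomial in $y$, of degree $k\le k_0$, whose nonzero coefficients are admissible.

Apply Lemma 6 to the top mode $k$, with $n>2k_0^2$ and energy at most $k_0^{-2}$. The modes present lie in different sectors, and the matrix elements are real. So the new horizontal average is nonzero, and its nonzero coefficients are admissible. Its wavenumbers $l$ satisfy either $0<|l|<k$ or $|l|>k_0^2$.

If any of the first kind occur, filter above $k_0^2$ and repeat with the lower degree. Otherwise let $k_*$ be the least positive wavenumber present, filter above $k_*$, and stop. There are at most $k_0$ repetitions, which gives the energy bound.

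The filters multiply the retained modes by positive numbers, so none of these choices depends on $T$. Now apply (9) to the filters from last to first. The norms $\|\cdot\|_*$ of the test functions stay bounded, because each $\mu$ maps into a fixed space of trigonometric polynomials and the intervening maps are fixed and smooth. ∎

### 5.5 Random Stirring

Set
$$n=\lceil(T/E)^{1/3}\rceil,\quad N=\lfloor(ET^2)^{1/3}/8\rfloor,\quad\Lambda=\log T,\quad L=\lceil\Lambda^3\rceil,\quad m=\lfloor n/\Lambda^9\rfloor.$$
The protocol will end with the $n$-dilation of $N$ independent random pairs. This takes at most $T/2$ steps and energy at most $E/2$. Let $\mathcal P_{t,s}$ be the operator for pairs $s+1,\dots,t$. The sectors containing $e_k$ with $0<|k|\le m$ are called *slow*.

We show that each slow sector contains just one linear obstruction to fast decay, and that the first $L$ pairs almost determine it.

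**Lemma 9.** *There are a realization and nonzero real numbers $r_k=r_{-k}$, $0<|k|\le m$, with the following properties. Let $g$ have mean zero and $\|g\|_1\le e^{\Lambda^{5/2}}$, and put $\Gamma_k(g)=r_k\langle\mathcal P_{N,0}g,e_k\rangle$. Then*

*(a) $|\Gamma_k(g)-\langle\mathcal P_{L,0}g,e_k\rangle|\le1/T$;*

*(b) if every $\Gamma_k(g)$ vanishes, then $\|\mathcal P_{N,0}g\|_{-1}\le\exp(-cN/\Lambda^{18})$.*

*Proof.* By Lemma 4(a,c) and Lemma 1, with probability at least $2/3$ the part of $g$ outside the slow sectors satisfies the bound in (b).

For four functions in one slow sector, consider the minor
$$\det[\langle\mathcal P_{t,s}g_j,\phi_l\rangle]_{j,l=1,2}=\langle\mathcal P_{t,s}g_1\otimes\mathcal P_{t,s}g_2,\ \phi_1\otimes\phi_2-\phi_2\otimes\phi_1\rangle.$$
For Fourier modes, Lemma 4(b) bounds its mean square by $Ce^{-c(t-s)}$. Sum over the four modes with weights $|p|^{-4}$, and over $s\le t$ with weights $e^{c(t-s)/2}$. Apply Markov's inequality and multilinear interpolation, as in Lemma 1. With probability at least $2/3$, all these minors satisfy
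$$\big|\det[\langle\mathcal P_{t,s}g_j,\phi_l\rangle]\big|\le Te^{-c(t-s)}\|g_1\|_1\|g_2\|_1\|\phi_1\|_1\|\phi_2\|_1.\tag{10}$$
Fix a realization with both properties.

Fix $k$, and let $\lambda_{t,s}=\langle\mathcal P_{t,s}e_k,e_k\rangle\in\mathbb R$. We claim that the ratios $\gamma_{t,s}=\lambda_{t+1,s}/\lambda_{t,s}$ are defined and satisfy
$$|\gamma_{t,s}-1|\le1/\Lambda.\tag{11}$$
Each pair moves $y$ by $O(1/n)$, so $\gamma_{t,s}=1+O(Lm/n)=1+O(\Lambda^{-6})$ when $t-s\le L$.

For larger $t-s$ we use induction. The inductive hypothesis gives $\lambda_{t,u}\ge(1-1/\Lambda)^{t-u}$ for $s\le u\le t$. The numerator of
$$\gamma_{t,u}-\gamma_{t,u+1}=\frac{\lambda_{t+1,u}\lambda_{t,u+1}-\lambda_{t+1,u+1}\lambda_{t,u}}{\lambda_{t,u}\lambda_{t,u+1}}$$
is a minor of $\mathcal P_{t,u+1}$, with $g_1=\mathcal P_{u+1,u}e_k$, $\phi_1=\mathcal P_{t+1,t}^*e_k$ and $g_2=\phi_2=e_k$. These functions have $H^1$ norms at most $T^C$. By (10),
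$$|\gamma_{t,s}-\gamma_{t,t-L}|\le T^C\sum_{j\ge L}e^{-cj}(1-1/\Lambda)^{-2j-2}\le e^{-cL/2},$$
which proves (11).

Now replace $g$ by its component in the sector of $e_k$, and put $p_t=\langle\mathcal P_{t,0}g,e_k\rangle/\lambda_{t,0}$. The difference $p_{t+1}-p_t$ is a minor of $\mathcal P_{t,0}$, with $g_1=g$ and the other functions as before, divided by $\lambda_{t+1,0}\lambda_{t,0}$. Hence
$$|p_N-p_L|\le e^{-cL/2}\|g\|_1\le1/T.$$
This proves (a) with $r_k=\lambda_{L,0}/\lambda_{N,0}$.

If $p_N=0$, take $g_1=g$ and $g_2=\phi_2=e_k$ in (10), with $\phi_1$ arbitrary. This gives $\lambda_{N,0}\|\mathcal P_{N,0}g\|_{-1}\le T^Ce^{-cN}\|g\|_1$. Use (11) and sum over the slow sectors to obtain (b). ∎

### 5.6 Echo Control

We now insert small kicks, between the preparation and the random stirring, that make every $\Gamma_k$ vanish exactly.

*Proof of the upper bound in Theorem 1.* Apply Lemma 8 with $k_0\ge20/E$. Put $\tau=4m$, and follow $G$ by
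$$V_{1/(2\pi\tau)}\,S^\tau\,V_{\zeta/(2\pi k_*)}.\tag{12}$$
Call the resulting density $\rho$.

**The echoes.** Consider the image of $we_{k_*}+\bar we_{-k_*}$ under (12). Since $J_0(\zeta)=0$, it contains only the vertical wavenumbers $j\tau\pm k_*$ with $j\ne0$. By (1), its coefficients at $(1,j\tau+k_*)$ and $(1,j\tau-k_*)$ are $wu_j^+$ and $\bar wu_j^-$, where
$$u_j^\pm=J_{-j}(\pm\zeta)\,J_{1+j}(j\pm k_*/\tau).$$
As $T\to\infty$, we have $u_1^\pm\to\mp J_1(\zeta)J_2(1)$ and $u_2^\pm\to J_2(\zeta)J_3(2)$. These limits are nonzero. So there are bounded real numbers $v_1,v_2$ with
$$v_1u_1^++v_2u_2^+=1,\qquad v_1u_1^-+v_2u_2^-=0.\tag{13}$$

For $|l|\le3\tau$, the composition of $e_{j,l}$ with (12) has norm $\|\cdot\|_*$ at most $\sum_s|J_s(l/\tau)|\le C$. Let $\varepsilon_l$ be the difference between $\hat\rho_{1,l}$ and the corresponding coefficient of the image just computed. By Lemma 8 and Markov's inequality, we can fix $G$ so that
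$$\sum_{0<|k|\le m}\frac{|\hat\rho_{0,k}|}{|k|}\le C\Lambda T^{-2/5},\qquad\sum_{0\le l\le3\tau}|\varepsilon_l|\le CT^{-1/15}.\tag{14}$$

**The controls.** Let $\mathcal X$ be the space of real, mean-zero trigonometric polynomials in $y$ of degree at most $m$. If $\rho^0$ is even, keep only odd polynomials; if $\rho^0$ is odd, keep only even ones. Put $\delta=\Lambda^5/n$. For $g\in\mathcal X$ with $\|g\|_\infty\le\delta$, define
$$\beta=\frac{g_{\rm even}}{\operatorname{Im}w}+i\,\frac{g_{\rm odd}}{\operatorname{Re}w}=\sum_{0<|k|\le m}\beta_ke_k,$$
omitting any term excluded by parity. This is well defined because $w$ is admissible. The $\beta_k$ are real, $\|\beta\|_\infty\le C\delta$, and $\operatorname{Im}(w\beta)=g$.

Apply to $\rho$ a block with amplitudes $\alpha_0,\dots,\alpha_{3\tau-1}$, where
$$\alpha_{j\tau+k_*-k}=v_j\beta_k\qquad(j=1,2;\ 0<|k|\le m)$$
and the others are zero. Since $\alpha_0=0$, the first shear of the block completes the Chirikov step begun by the last kick of (12). Call the resulting density $\rho_g$.

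Partial Fourier sums of $\beta$ are bounded by $C\Lambda\delta$, so $\sigma\le C\Lambda\delta$. Since $m\delta\le\Lambda^{-4}$, the block is good for every orbit. Lemma 5 and the count of kicks in $G$ give $\|\rho_g\|_1\le e^{C\Lambda^2}$, so Lemma 9 applies to $\rho_g$. Define
$$\mathcal F(g)(Y)=\sum_{0<|k|\le m}\frac{\Gamma_k(\rho_g)}{-2\pi ik}\,e^{2\pi ikY}.$$
This map is continuous, and by symmetry it takes values in $\mathcal X$. We claim that
$$\|\mathcal F(g)-g\|_\infty\le C\delta/\Lambda.\tag{15}$$

**The linearization.** Let $\Delta(z)$ be the vertical displacement caused by the control block and the next $L$ pairs. Then $|\Delta|\le C\Lambda\delta\le1/m$. By (6),
$$\Delta=\Delta_0+O(m\Lambda^2\delta^2+L/n)=\Delta_0+O(\delta/\Lambda^2),\qquad\Delta_0=-\sum_t\alpha_t\sin2\pi(x+ty).$$
Lemma 9(a) gives
$$\mathcal F(g)(Y)=\int\rho\,\chi(y+\Delta-Y)\,dz+O(\Lambda/T),\qquad\chi(y)=\sum_{0<|k|\le m}\frac{e^{-2\pi iky}}{-2\pi ik}.$$
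Here $\chi'+1$ is the Dirichlet kernel, so
$$\int|\chi'|\,dy\le C\Lambda,\qquad\int\sup_{|s|\le1/m}|\chi''(y+s)|\,dy\le Cm\Lambda.$$

Expand $\chi$ about $y-Y$, and recall that $\rho$ is bounded. The zeroth-order term is $o(\delta/\Lambda)$ by (14). The second-order remainder is $O(m\Lambda^3\delta^2)=O(\delta/\Lambda)$. Replacing $\Delta$ by $\Delta_0$ in the first-order term also costs $O(\delta/\Lambda)$. What remains has Fourier coefficients
$$\int\rho\,\Delta_0e^{-2\pi iky}dz=\frac{X_k-\overline{X_{-k}}}{2i},\qquad X_k=\sum_t\alpha_t\hat\rho_{1,k+t}.$$

By (13), $X_k=w\beta_k+\sum_t\alpha_t\varepsilon_{k+t}$. The first term contributes exactly $\operatorname{Im}(w\beta)=g$. The second is the $k$th coefficient of the product $(\sum_t\alpha_te_{-t})(\sum_l\varepsilon_le_l)$. After truncation to $0<|k|\le m$, it contributes at most $C\Lambda\delta T^{-1/15}$ by (14). This proves (15).

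**The fixed point.** For large $T$, (15) shows that $g\mapsto g-\mathcal F(g)$ maps the ball $\|g\|_\infty\le\delta$ of $\mathcal X$ into itself. Brouwer's theorem gives a fixed point, and there every $\Gamma_k(\rho_g)$ vanishes. By Lemma 9(b), the random stirring then reduces the mix-norm to at most $\exp(-cN/\Lambda^{18})$.

The stages before the random stirring use $o(T)$ steps and energy at most $5/k_0+o(1)<E/2$. Append zeros to reach length $T$. This multiplies the mix-norm by at most $CT$, which is absorbed in the exponent. ∎

If $\rho^0$ depends only on $x$, it lies in the sector $\theta=0$. Random stirring alone then suffices, by Lemmas 1 and 4(a), and the logarithm in Theorem 1 can be dropped.

## 6. Harper Map

For Harper maps the energy is $\sum(a_t^2+b_t^2)$. Both shears can be weakened, so no slow sectors appear. The next result is essentially a time change of Cooperman's exponential mixer [Coo23]. We include it for comparison, since it also follows directly from §4.

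**Theorem 3.** *For $0<E\le T$, the least mix-norm $\mathcal M_H(E,T)$ attainable with $T$ Harper maps and energy at most $E$ satisfies*
$$\frac{\|\rho^0\|^2}{\|\rho^0\|_1}\,e^{-2\pi\sqrt{2ET}}\le\mathcal M_H(E,T)\le Ce^{-c\sqrt{ET}}\|\rho^0\|_1.$$

*Proof.* The gradient grows by at most a factor $\exp\big(2\pi\sum(|a_t|+|b_t|)\big)\le e^{2\pi\sqrt{2ET}}$, which gives the lower bound.

By (2), Lemma 4(a) also holds for the random map $H_{K'}V_K$. Written as $H_{K'/n}^nV_{K/n}^n$, this map takes $2n$ steps and energy at most $4/n$. With $n=\lceil\sqrt{T/E}\rceil$, we can afford $\lfloor\sqrt{ET}/4\rfloor$ independent copies. Lemma 1 gives the upper bound. ∎

## 7. Conclusions

At any fixed positive energy, the optimal mix-norm for Chirikov maps is a stretched exponential in $T$ with exponent $2/3$. For Harper maps the exponent is $1/2$, and for any bounded number of Chirikov kicks the decay is at best algebraic. Two combinations of energy and time govern the Chirikov problem: $E^2T$ decides when transport across the shear becomes possible, and $ET^2$ sets the final length scale.

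These results are asymptotic. The constants come from compactness arguments and from a small accelerator island, so they give no improved design at $T=12$ and do not conflict with the computations of [MM17].

The protocol of Theorem 1 depends on the initial state, and its amplitudes are tuned exactly. For a protocol independent of the initial state, Theorem 2 gives the exponent $1/3$. We do not know whether such a protocol can reach $2/3$, or whether the logarithm in Theorem 1 can always be removed.
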